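# Emergence of cosmic space in non-equilibrium thermodynamics: when is the Barrow entropy of the horizon maximized?

Claude

*Autonomous unpublished manuscript*

## Abstract

Barrow entropy, $S=(A/A_0)^{1+\Delta/2}$, has been argued to require a non-equilibrium description of the cosmic horizon, and the law of emergence has been extended to that setting. The existing extensions involve an effective fluid that depends on the unknown motion of the horizon, and entropy maximization has been checked by assuming a de Sitter end state. We remove both restrictions. For a general entropy $S(A)$ in an $n+1$ dimensional universe of any curvature, we derive a closed law of emergence in terms of the physical matter. It is of second order in the horizon volume. For Barrow entropy, and for every strictly convex entropy, we prove that exactly one solution reaches each de Sitter end state. It obeys the second law throughout, and for ordinary fluids its entropy is concave at late times. The initial data of these solutions form a set of measure zero. In a flat $3+1$ dimensional universe with $0<\Delta\le1$, almost every solution instead ends in a big rip, although the matter satisfies the null energy condition. For a general entropy, apart from two borderline cases, maximization is stable precisely when $-S_A<AS_{AA}<0$. Non-equilibrium Barrow cosmology therefore maximizes the horizon entropy only when this is imposed as a final condition.

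## 1 Introduction

Horizons carry entropy and temperature [1, 2], and this is enough to recover gravitational dynamics. Jacobson obtained the Einstein equation from the Clausius relation on local Rindler horizons [3]. Cai and Kim obtained the Friedmann equations from the same relation on the apparent horizon [4]. Padmanabhan then proposed that cosmic space emerges at a rate set by the difference between the surface and bulk degrees of freedom [5]. With the extensions to higher dimensions and spatial curvature [6, 7], this law of emergence reads

$$\dot V=G\,Hr\,(N_{surf}-N_{bulk}),\tag{1}$$

where $r$ is the radius of the apparent horizon and $V$ is its areal volume. Pavón and Radicella argued that the universe tends to a state of maximum entropy [8], and Krishna and Mathew connected this tendency with (1) [9].

Barrow suggested that quantum gravity may roughen a horizon and change its entropy to [10]

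$$S=(A/A_0)^{1+\Delta/2},\qquad 0\le\Delta\le1.\tag{2}$$

The equilibrium cosmology of (2) was developed in [11], and the equilibrium law of emergence is known for an arbitrary entropy [12]. However, Eling, Guedens and Jacobson showed that a varying entropy density requires an entropy production term in the Clausius relation [13]. Asghari and Sheykhi applied this idea to Barrow entropy [14]. From their field equation, Krishnan and Mathew derived a non-equilibrium law of emergence in $n+1$ dimensions and concluded that the horizon entropy is maximized [15]. Tsallis entropy was treated similarly in [16], and Basari gave a unified non-equilibrium law for a general effective coupling [17]. Related work studies area-dependent couplings [18] and uses the second law to select among modified Friedmann equations [19].

Two gaps remain. First, the laws of [15, 17] follow the effective-fluid formalism of [20]. For Barrow entropy, the effective density and pressure contain derivatives of $r$, so the law does not yet say how given matter moves the horizon. Pai, Namboothiri and Mathew have also pointed out that such derivations are circular unless the entropy production is prescribed independently [21]. Second, the maximization argument of [15] assumes that the effective equation of state decreases to $-1$. Whether it does so is a question for the field equations. To our knowledge, that question has not been settled.

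In the present work we close the law of emergence and determine when its solutions maximize the entropy. The conclusion of [15] becomes a theorem for a one-parameter family of solutions, and we show that it fails for all the others. We also find the corresponding criterion for a general entropy.

Section 2 recalls the equilibrium law. Section 3 derives the closed non-equilibrium law. Section 4 contains the main results, on entropy maximization, and Section 5 discusses them. We set $k_B=c=\hbar=1$.

## 2 Law of emergence in equilibrium thermodynamics

This section fixes the notation and recalls the known law [12]. Consider an expanding FLRW universe with $n\ge3$ spatial dimensions, scale factor $a$, Hubble parameter $H>0$ and curvature $k=0,\pm1$. The apparent horizon satisfies

$$r=\left(H^2+\frac{k}{a^2}\right)^{-1/2},\qquad \dot r=-Hr^3\left(\dot H-\frac{k}{a^2}\right).\tag{3}$$

Its area, volume and temperature are $A=n\Omega_nr^{n-1}$, $V=\Omega_nr^n$ and $T=1/2\pi r$, where $\Omega_n$ is the volume of the unit ball. The matter is a conserved perfect fluid, so $\dot\rho=-nH\mu$ with $\mu\equiv\rho+P$.

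Let $S(A)$ be a $C^3$ function with $S_A\equiv dS/dA>0$, and define

$$f=S_A,\qquad G_{eff}=\frac1{4f},\qquad \beta=\frac{S_A}{AS_{AA}},\tag{4}$$

the last wherever $S_{AA}\neq0$. For Barrow entropy with $\Delta>0$,

$$f=f_0r^q,\qquad q=\frac{(n-1)\Delta}{2},\qquad\beta=\frac2\Delta,\tag{5}$$

where $f_0$ is a positive constant. The coupling used in [15] is $(1+\Delta/2)G_{eff}$. In general,

$$\dot f=\frac{\dot S}{\beta A}=\frac{(n-1)f\dot r}{\beta r}.\tag{6}$$

The heat flux through the horizon is $\dot Q=A\mu Hr$ [4], so

$$\dot Q/T=2\pi AHr^2\mu.\tag{7}$$

The equilibrium relation $\dot S=\dot Q/T$ then gives

$$\frac{(n-1)f\dot r}{Hr^3}=2\pi\mu.\tag{8}$$

Following [12], take

$$N_{bulk}=-\frac{8\pi rV}{n-1}\left[(n-2)\rho+nP\right],\qquad N_{surf}=\frac{16\pi rV}{n-1}\,\rho,\tag{9}$$

where $\rho$ in $N_{surf}$ is expressed through the geometry by integrating (8). The normalization of [6, 7, 15] differs by the factor $(n-1)/[2(n-2)]$. Since $Ar=nV$, we have

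$$N_{surf}-N_{bulk}=\frac{8\pi r^2A}{n-1}\,\mu,\tag{10}$$

and (8) becomes

$$\dot V=G_{eff}Hr\,(N_{surf}-N_{bulk}).\tag{11}$$

This is a first-order equation for the horizon radius.

## 3 Law of emergence in non-equilibrium thermodynamics

We now replace the Clausius relation by an entropy balance. To avoid the circularity noted in [21], we fix the entropy production on local horizons first, and deduce the balance on the apparent horizon afterwards.

### 3.1 From the local entropy balance relation

As in [14, 15], the local entropy density is $f(t)=S_A(A(t))$, with $A(t)$ the area of the apparent horizon. The next steps are those of [13], written in $n+1$ dimensions.

Take a local Rindler horizon with null generator $\ell^a$, affine parameter $\lambda\le0$ and expansion $\theta$. Let the shear vanish at $\lambda=0$. Then

$$\delta S=\int\left(\theta f+\frac{df}{d\lambda}\right)d\lambda\,d\mathcal A,\qquad \frac{\delta Q}{T}=-2\pi\int\lambda\,T_{ab}\ell^a\ell^b\,d\lambda\,d\mathcal A.\tag{12}$$

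The heat integrand vanishes at $\lambda=0$, so we require $\theta=-f^{-1}df/d\lambda$ there. The Raychaudhuri equation gives

$$\theta f+\frac{df}{d\lambda}=-\lambda\left[(fR_{ab}-\nabla_a\nabla_bf)\ell^a\ell^b+\frac{n}{n-1}f\theta^2\right]+O(\lambda^2).\tag{13}$$

The $\theta^2$ term is non-negative and has the form of bulk viscous dissipation. Identifying it with the production $d_iS$ in $\delta S=\delta Q/T+d_iS$ leaves

$$(fR_{ab}-\nabla_a\nabla_bf)\ell^a\ell^b=2\pi T_{ab}\ell^a\ell^b\tag{14}$$

for every null $\ell^a$. For Barrow entropy this agrees with Eq. (20) of [14].

Equation (14) fixes the field equation up to a multiple of the metric, which we write as

$$fG_{ab}-\nabla_a\nabla_bf+g_{ab}\Box f+Ug_{ab}=2\pi T_{ab}.$$

The divergence of the first three terms is $-\tfrac12R\nabla_bf$. Matter is therefore conserved exactly when

$$\dot U=\tfrac12R\dot f.\tag{15}$$

This can always be integrated in an FLRW universe, and the integration constant is the cosmological constant. The field equation adopted in [14, 15] has $U=0$, so it conserves matter only if $R\dot f=0$. We keep $U$, and return to the choice $U=0$ in Section 5.

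The time-time component is

$$\frac{n(n-1)f}{2r^2}+nH\dot f-U=2\pi\rho.\tag{16}$$

For a null vector with $\ell^0=1$ we have $R_{ab}\ell^a\ell^b=-(n-1)(\dot H-k/a^2)$ and $\ell^a\ell^b\nabla_a\nabla_bf=\ddot f-H\dot f$. Using (3), Eq. (14) becomes

$$\frac{(n-1)f\dot r}{Hr^3}+H\dot f-\ddot f=2\pi\mu.\tag{17}$$

A similar equation holds in $f(R)$ gravity [21]. Here $f$ is a function of $r$, so (17) is a closed second-order equation for the horizon radius, and it does not contain $U$.

### 3.2 The closed form of the law

Multiplying (17) by $AHr^2$ and using (7) gives the balance on the apparent horizon,

$$\dot S=\frac{\dot Q}{T}+\dot S_p,\qquad \dot S_p=AHr^2(\ddot f-H\dot f).\tag{18}$$

The term $\dot S_p$ refers to the physical heat flux and vanishes for the area law. Unlike the local production $d_iS$, it need not be positive.

We keep $N_{bulk}$ as in (9), and use (16) to express $N_{surf}$ through the geometry:

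$$N_{surf}=\frac{A}{G_{eff}}+\frac{8rV}{n-1}\,(nH\dot f-U).\tag{19}$$

Equation (10) continues to hold. Inserting it in (18), with $\dot S=(n-1)f\dot V/r$, gives

$$\dot V-\frac{nVHr^2}{n-1}\,\frac{\ddot f-H\dot f}{f}=G_{eff}Hr\,(N_{surf}-N_{bulk}).\tag{20}$$

For Barrow entropy $f\propto V^{q/n}$, and the law takes the form

$$\dot V-\frac\Delta2Hr^2\left[\ddot V-H\dot V-\left(1-\frac qn\right)\frac{\dot V^2}{V}\right]=G_{eff}Hr\,(N_{surf}-N_{bulk}).\tag{21}$$

It reduces to (1) when $\Delta=0$ and $U=0$.

The law also returns the field equations. Let $C$ and $E$ be the left side minus the right side of (16) and (17), respectively. Equation (15), matter conservation and $R=2n(\dot H+H^2)+n(n-1)/r^2$ give $\dot C=-nHE$. Equation (20), with (9) and (19), says that $nE=2C$. Hence $a^2C$ is constant. Setting this constant to zero, as is done in equilibrium, gives $C=E=0$.

## 4 Maximization of horizon entropy

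Following [8, 9, 15], we consider the entropy of the horizon alone. Write $x=\ln a$, with a prime for $d/dx$. Throughout this section $\mu$ is a given $C^1$ function of $x$ satisfying

$$\mu>0,\qquad\int^\infty\mu\,dx<\infty.$$

This covers any mixture of non-interacting fluids with constant $w_i=P_i/\rho_i>-1$, together with a cosmological constant.

A *solution* is continued for as long as $H>0$ and $0<r<\infty$. We call it *maximizing* if $a\to\infty$ and $S$ increases at late times to its value at a finite radius $r_\infty$. For a convex entropy, this means that the universe expands without limit while $S$ is eventually increasing and bounded.

### 4.1 The equilibrium approach

For comparison, consider (8) in a flat universe. With $\Phi(r)=(n-1)\int^rfr^{-3}dr$, it integrates to

$$\Phi(r(x))=\Phi(r(x_0))+2\pi\int_{x_0}^x\mu\,ds.$$

The entropy always increases. The solution is maximizing exactly when the limit of the right side is below $\Phi(\infty)$. This is an open condition on $r(x_0)$, so in equilibrium maximization survives small changes of the initial data.

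### 4.2 The non-equilibrium approach: existence and uniqueness

From now on assume $S_{AA}\ne0$, and put $u=\dot f$. By (6), Eq. (17) is equivalent to

$$r'=gu,\qquad u'=bu-h\mu,\tag{22}$$

where

$$g=\frac{\beta r}{(n-1)fH},\qquad b=1+\frac{\beta}{H^2r^2},\qquad h=\frac{2\pi}H,\qquad H=\sqrt{r^{-2}-ke^{-2x}}.\tag{23}$$

The initial data at a given scale factor are the pair $(r,u)$, or equivalently $(r,\dot r)$. Equation (16) only fixes the initial value of $U$. At a zero of $u$ we have $u'=-h\mu<0$, and therefore

$$u(x_1)\le0\quad\Longrightarrow\quad u(x)<0\ \text{ for all }x>x_1.\tag{24}$$

Recall also that $\dot S=\beta Au$.

We construct the solutions that converge, by the standard Lyapunov–Perron method [22]. Let $J$ be a compact interval of radii on which $1+\beta>0$. Let $I$ be a compact interval with the same property that contains $J$ in its interior. For large $x_1$, the following hold on $[x_1,\infty)\times I$:

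- $b\ge b_0$ for some constant $b_0>0$.
- $g$ has a fixed sign and is bounded away from zero.
- $g$, $b$ and $h$ are bounded and are Lipschitz in $r$, uniformly in $x$.

For a continuous function $r:[x_1,\infty)\to I$, define

$$u_r(x)=\int_x^\infty h\mu\,\exp\left(-\int_x^sb\,ds'\right)ds>0,\tag{25}$$

with $h$ and $b$ evaluated along $r$. Let $\eta=\int_{x_1}^\infty\mu\,dx$, let $\|\cdot\|$ be the supremum norm, and let $K$ denote constants independent of $x_1$.

The integrand of (25) is at most $K\mu(s)e^{-b_0(s-x)}$. For two functions $r_1$ and $r_2$, the integrands differ by at most $K\mu(s)(1+s-x)e^{-b_0(s-x)}\|r_1-r_2\|$. Exchanging the order of integration gives

$$\int_{x_1}^\infty u_r\,dx\le K\eta,\qquad \int_{x_1}^\infty|u_{r_1}-u_{r_2}|\,dx\le K\eta\,\|r_1-r_2\|.\tag{26}$$

The general solution of the second equation in (22) is $u=u_r+c\exp\int_{x_1}^xb\,ds$. If $c\ne0$, then $\int gu\,dx$ diverges and $r$ cannot remain in $I$. A solution in $I$ therefore tends to $r_\infty\in J$ if and only if $u=u_r$ and

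$$r(x)=r_\infty-\int_x^\infty g\,u_r\,ds.\tag{27}$$

Take $x_1$ large, so that $\eta$ is small. By (26), the right side of (27) maps the continuous $I$-valued functions into themselves and is a contraction. It has exactly one fixed point. Any two solutions with limit $r_\infty$ lie in $I$ beyond some such $x_1$, so they coincide. Since $u_r\to0$, we have $\dot r\to0$ and $H\to1/r_\infty$. The end state is de Sitter.

The contraction constant is uniform for $r_\infty\in J$. The fixed point, and with it $u_r(x_1)$, is thus a Lipschitz function of $r_\infty$. The data of these solutions at $x_1$ lie on a Lipschitz curve, which has zero area. The flow of (22) is a $C^1$ diffeomorphism between open sets, so their data have zero area at every other scale factor too. Countably many intervals $J$ cover all radii with $1+\beta>0$.

Now let $S_{AA}>0$, so that $\beta>0$. By (25), $u>0$ at late times, and by (24) it was positive at all earlier times. Hence $\dot S>0$ throughout. Equation (25) also extends to earlier times by variation of constants. In cosmic time, with (6) and (10), it reads

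$$\dot V(t)=G_{eff}\,\beta\,rAa\int_t^\infty\left[\frac{N_{surf}-N_{bulk}}{r^2Aa}\right]_{t'}\exp\left(-\int_t^{t'}\frac{\beta\,dt''}{Hr^2}\right)dt'.\tag{28}$$

Space emerges at a rate set by a weighted average of the *future* holographic discrepancy.

To examine concavity, suppose that $\mu'/\mu\to-\gamma<0$. For a mixture of fluids, $\gamma=n(1+\min_iw_i)$. At late times $\mu(s)/\mu(x)\le1$ for $s\ge x$, and $\mu(x+\tau)/\mu(x)\to e^{-\gamma\tau}$. Dominated convergence in (25) gives

$$\frac u\mu\to\frac{2\pi r_\infty}{1+\beta_\infty+\gamma},\qquad\frac{u'}u=b-\frac{h\mu}u\to-\gamma,\tag{29}$$

where $\beta_\infty=\beta(r_\infty)$. Using $\dot S=\beta Au$, $r'\to0$, (7) and (18), we obtain

$$\frac{\ddot S}{\dot S}\to-\frac{\gamma}{r_\infty},\qquad \frac{\dot S_p}{\dot S}\to-\frac{1+\gamma}{\beta_\infty}.\tag{30}$$

We have proved the following.

**Result 1.** *Let $S_{AA}>0$, with $n$ and $k$ arbitrary. For each $r_\infty>0$ there is exactly one maximizing solution. It has $\dot S>0$ throughout and obeys (28). If $\mu'/\mu\to-\gamma<0$, it satisfies (30), so $\ddot S<0$ at late times. The initial data of all maximizing solutions together have measure zero.*

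### 4.3 Stability condition for a general entropy

Suppose instead that $1+\beta<0$ on $I$. For large $x_1$ we then have $b\le-b_0<0$. While $r$ remains in $I$, integrating (22) forward gives

$$|u(x)|\le|u(x_1)|\,e^{-b_0(x-x_1)}+K\int_{x_1}^x\mu(s)\,e^{-b_0(x-s)}ds.$$

The total variation of $r$ is therefore at most $K(|u(x_1)|+\eta)$.

Take $r(x_1)\in J$, with $x_1$ large and $|u(x_1)|$ small. Then $r$ never leaves $I$, and it converges to a limit close to $r(x_1)$. If also $u(x_1)<0$, then (24) and $\beta<0$ give $\dot S>0$ from then on. These conditions hold on an open set of data.

In the remaining range $-1<\beta<0$, Section 4.2 applies. The only converging solution has $u>0$, so its entropy decreases. Since $\beta<-1$ is equivalent to $-S_A<AS_{AA}<0$, we obtain a complete criterion away from the borderline cases.

**Result 2.** *Let $S_{AA}\neq0$ and $S_A+AS_{AA}\ne0$ at a radius $r_*$. Maximizing solutions with end radius near $r_*$ fill an open set of initial data if*

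$$-S_A<AS_{AA}<0\quad\text{at }r_*.\tag{31}$$

*They have measure zero if $S_{AA}>0$ there, and they do not exist if $AS_{AA}<-S_A$.*

Condition (31) holds for the Rényi form $S\propto\ln(1+cA)$ with $c>0$, and for the Tsallis form $S\propto A^\delta$ with $0<\delta<1$. It fails for Tsallis entropy with $\delta>1$, for the Kaniadakis form $S\propto\sinh(cA)$, and for Barrow entropy with any $\Delta>0$.

### 4.4 Solutions that violate the second law

Let $S_{AA}>0$, with $n$ and $k$ arbitrary, and suppose that $\dot S\le0$ at some instant. By (24), $u<0$ at every later time $t_1$. From $t_1$ onward,

$$\ddot f=\left(H+\frac\beta{Hr^2}\right)\dot f-2\pi\mu<0,$$

so $f(t)\le f(t_1)-|\dot f(t_1)|(t-t_1)$. Since $f$ is positive, the solution ends at a time $t_*$ with

$$t_*-t_1\le\frac{f}{|\dot f|}\bigg|_{t_1}=\frac{\beta AS_A}{|\dot S|}\bigg|_{t_1}.\tag{32}$$

For Barrow entropy the right side is $(1+2/\Delta)S/|\dot S|$.

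To see how the solution ends, note that $r/a$ decreases. Hence $H^2r^2=1-k(r/a)^2$ stays between its value at $t_1$ and $1$. If $r$ had a positive limit, then $H$ would be bounded above and away from zero, and $a$ would be bounded. The linear equation for $u$ would have bounded coefficients, and the solution would continue past $t_*$. Therefore $r\to0$ and $H\to\infty$. The Kretschmann scalar is at least $2n(n-1)/r^4$, so it diverges.

**Result 3.** *For $S_{AA}>0$, a solution with $\dot S\le0$ at one instant has $\dot S<0$ ever after. It reaches a curvature singularity within the time (32).*

### 4.5 Classification for Barrow entropy in a flat universe

We now take $k=0$ and Barrow entropy with $0<\Delta\le1$ and $q\le1$. For $n=3$ this is the whole range $0<\Delta\le1$. We also assume

$$0\le-\mu'/\mu\le\gamma_+\tag{33}$$

for a constant $\gamma_+$. For a mixture of fluids, $\gamma_+=n(1+\max_iw_i)$.

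Here $b=1+2/\Delta$ is constant, and (22) gives

$$\left(ue^{-bx}\right)'=-2\pi\mu r\,e^{-bx},\qquad u=qf_0r^{q-2}r'.\tag{34}$$

In the variables $y=r'/r=\dot r$ and $m=2\pi\mu r^{2-q}/f_0$, these equations become

$$y'=by+(1-q)y^2-\frac mq,\qquad \frac{m'}m=(2-q)y+\frac{\mu'}\mu.\tag{35}$$

If $u$ becomes negative, Result 3 applies. In that case $r$ decreases, so (34) keeps $u$ bounded on bounded intervals of $x$. Since $\int_0r^{q-2}dr$ diverges, $r$ can reach zero only as $x\to\infty$. Both $a$ and $H$ thus diverge in finite time, which is a big rip.

It remains to study solutions with $u>0$ throughout. We do this in five steps.

*(i) They exist for all future $x$.* Suppose that one ends at a finite $x_+$. By (34), $u$ is bounded and $\int^{x_+}r\,dx<\infty$. We must have $r\to\infty$, since otherwise the solution continues. For $q=1$ this is impossible, because $(\ln r)'=u/f_0$ is bounded. For $q<1$,

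$$r^{q-1}(x)=\frac{1-q}{qf_0}\int_x^{x_+}u\,ds\le K(x_+-x).$$

Then $r$ grows at least as $(x_+-x)^{-1/(1-q)}$, which is not integrable. This is a contradiction.

*(ii) The quantity $m$ is bounded.* Since $ue^{-bx}$ decreases to a non-negative limit,

$$u(x)\ge2\pi\int_x^\infty e^{-b(s-x)}\mu r\,ds\ge\frac{2\pi\mu(x)r(x)}{b+\gamma_+}.\tag{36}$$

The second inequality uses $r(s)\ge r(x)$ and $\mu(s)\ge\mu(x)e^{-\gamma_+(s-x)}$. It follows from (34) that

$$\left(r^{q-2}\right)'=-\frac{(2-q)u}{qf_0r}\le-\frac{2\pi(2-q)\mu}{qf_0(b+\gamma_+)}.$$

Integrating to infinity, with $\int_x^\infty\mu\,ds\ge\mu(x)/\gamma_+$, gives

$$m\le M\equiv\frac{q\gamma_+(b+\gamma_+)}{2-q}.$$

*(iii) The quantity $y$ is bounded.* Let $\bar m(x)=\sup_{s\ge x}m(s)$. By (35), $y'(s)\ge by(s)-\bar m(x)/q$ for $s\ge x$. If $y(x)>\bar m(x)/(qb)$, then $y\to\infty$. Equations (33) and (35) would then give $m\to\infty$, contrary to (ii). Hence

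$$0<y\le\frac{\bar m}{qb}\le Y\equiv\frac{\gamma_+(b+\gamma_+)}{b(2-q)}.\tag{37}$$

*(iv) They obey (28) and stay close to the equilibrium balance.* The function $u=qf_0r^{q-1}y$ is bounded in the future, so $ue^{-bx}\to0$. The first inequality in (36) is therefore an equality, and this equality is (28).

If $Y<b$, the bounds $r(s)\le r(x)e^{Y(s-x)}$ and $\mu(s)\le\mu(x)$ give $u\le2\pi\mu r/(b-Y)$. By (7) and (18), $-\dot S_p/\dot S=\pi\Delta\mu r/u-1$. Combining the two bounds on $u$ gives

$$\frac\Delta2(1-Y)\le-\frac{\dot S_p}{\dot S}\le\frac\Delta2(1+\gamma_+).\tag{38}$$

If $Y\ge b$, the left side is at most $-1$ and the lower bound holds trivially. Since $b\ge3$, we have $Y\le\gamma_+(1+\gamma_+/3)$, independently of $\Delta$.

*(v) Their data have measure zero.* The data for which $u$ becomes negative form an open set, so the remaining data form a closed set. Let $B_L$ be the part of this closed set with $|\ln r(x_0)|\le L$.

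In the plane $(\ln r,y)$, the flow has divergence $b+2(1-q)y$, which is at least $b$ for $y>0$. By (37), the image of $B_L$ at time $x$ lies in a rectangle with sides $Y$ and $2L+Y(x-x_0)$. Liouville's formula gives

$$e^{b(x-x_0)}\,\mathrm{Area}(B_L)\le Y\left[2L+Y(x-x_0)\right].\tag{39}$$

Letting $x\to\infty$ shows that $\mathrm{Area}(B_L)=0$ for every $L$.

For a single fluid and a cosmological constant, these solutions can be listed completely. Here $\mu\propto e^{-\gamma x}$, and (35) is autonomous. Put $F(y)=by+(1-q)y^2$, which is strictly increasing for $y\ge0$. The only fixed point with $m>0$ is

$$y_*=\frac{\gamma}{2-q},\qquad m_*=qF(y_*).$$

It describes a single power-law solution, $r\propto a^{y_*}$. The function

$$\mathcal L=\frac{2-q}2(y-y_*)^2+\frac{m-m_*\ln m}{q}$$

has its unique minimum at this point. Along a solution with $y>0$,

$$\mathcal L'=(2-q)(y-y_*)\left[F(y)-F(y_*)\right]\ge0.\tag{40}$$

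If $\mathcal L$ is bounded, the future orbit lies in a compact subset of $m>0$. Its limit set is invariant and has $\mathcal L'=0$, so it is the fixed point. Then $\mathcal L$ increases to its minimum value, and the orbit is the fixed point itself.

If $\mathcal L$ is unbounded, then $m\to0$, because $y$ and $m$ are bounded. By (37), $y\to0$, and so $m'/m\to-\gamma$. Thus $m$ decays exponentially, and by (37) so does $y$. The radius converges, and the solution is maximizing.

**Result 4.** *Take Barrow entropy in a flat universe, with $q\le1$ and matter obeying (33). Every solution either ends in a big rip in finite time, or expands forever with $\dot S>0$. The first case occurs on an open dense set of initial data of full measure. In the second case, (28) and (38) hold at all times. For a single fluid and a cosmological constant, the second case consists exactly of the maximizing solutions of Result 1 and one power-law solution with unbounded entropy.*

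## 5 Discussion and Conclusion

We have obtained a non-equilibrium law of emergence, Eq. (20), for a general horizon entropy, in any dimension $n\ge3$ and for any curvature. Its source is the physical matter, and its correction term follows from a local prescription for entropy production. For Barrow entropy, this term raises the order of the law. The equilibrium and non-equilibrium prescriptions therefore give different dynamics for the same $S(A)$.

The difference decides the question of maximization. In equilibrium, maximization is stable. Out of equilibrium it is stable under condition (31), which Barrow entropy violates. The de Sitter approach assumed in [15] is realized by exactly one solution for each final radius. On that solution the second law and the late-time concavity are now consequences of the equations. In a flat $3+1$ dimensional universe, almost all other solutions end in a big rip.

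The instability is not caused by the term $U$ that we added to conserve matter. To check this, keep $U=0$ as in [14, 15], and take a flat universe containing vacuum energy $\rho_\Lambda>0$ and a fluid with constant $w>-1$. Equation (16) gives

$$2\pi\mu=(1+w)\left[\frac{n(n-1)f}{2r^2}+\frac{nu}r-2\pi\rho_\Lambda\right],$$

which makes (22) autonomous. The Jacobian at the de Sitter point has determinant $-n(1+w)(2-q)/\Delta$. This is negative for $q<2$, so the point is a saddle in that version of the theory as well.

The growing mode in (34) is proportional to $a^{1+2/\Delta}$, so a smaller $\Delta$ gives a faster instability. For $\Delta=10^{-3}$, its e-folding time is about $5\times10^{-4}H^{-1}$. A similar singular limit underlies the Dolgov–Kawasaki instability of $f(R)$ gravity [23]. The closest analogy is the radiating electron, whose runaway solutions Dirac removed by a final condition [24]. Hawking and Hertog discussed the same remedy for higher-derivative theories [25].

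In the setting of Section 4.5, the second law supplies that final condition, since requiring $\dot S>0$ at all times is equivalent to (28). The price is a dependence on the future, over a time of order $\Delta/2H$. In return, (38) shows that the equilibrium balance holds with relative error $O(\Delta)$, uniformly in time. This error does not disappear at late times. By (30), $\dot S_p$ tends to zero only in proportion to $\dot S$, with limiting ratio $-\Delta(1+\gamma)/2$.

Our results concern homogeneous and isotropic universes, with the entropy density used in [14, 15] and with matter whose density is a given function of $a$. They do not affect the equilibrium Barrow cosmology of [11]. We have not treated matter entropy or the borderline cases excluded from Result 2. For $k\ne0$ or $q>1$, Results 1–3 hold, but we have not shown that almost every solution is singular.

## Data availability

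The work is analytic and uses no data or numerical computation.
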